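\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\PF}{\mathbf{PF}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\sPF}{\underline{\mathbf{PF}}}
\newcommand{\sMF}{\underline{\mathbf{MF}}}
\newcommand{\Kn}{\operatorname{Kn}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Noncommutative Kn\"{o}rrer periodicity via Koszul factorizations]{Noncommutative Kn\"{o}rrer periodicity via Koszul factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Wu on Kn\"{o}rrer periodicity for projective-module factorizations over any ring. It consists of four applications of one lemma on a $2\times 2$ matrix of operators, and for the potential $uv+\omega$ it does not need $2$ to be invertible. We also show that the restricted functor between matrix factorizations can fail to be dense.
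\end{abstract}

\maketitle

\section{Introduction}

A theorem of Kn\"{o}rrer \cite{Kno} says that the stable category of \emph{matrix factorizations} \cite{Eis} of a complex power series does not change when one adds the squares of two new variables. With the new term written as $uv$, there is a version in arbitrary characteristic \cite{Sol}. Later approaches in the commutative setting use singularity categories \cite{Orl}, compact generators \cite{Dyck}, or quantum dimensions of kernels \cite{CR}; see also \cite{DM}.

For noncommutative graded regular algebras, the periodicity is proved in \cite{CKMW, MU}. Chen and Wu \cite{CW} extend it to arbitrary rings by working with \emph{projective-module factorizations} \cite{Chen}, whose components may be infinitely generated. They compose six equivalences, which rely on equivariantization, Gorenstein-projective modules and a version of Eisenbud's theorem on cokernels.

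Our aim is to prove their theorem directly from the definitions. The only homological tool in the proof is the long exact cohomology sequence of a short exact sequence of complexes.

Let $(A,\omega,\sigma)$ be an \emph{nc-triple} in the sense of \cite{CW}: $A$ is a unital ring, $\sigma$ is an automorphism fixing the element $\omega\in A$, and $\omega a=\sigma(a)\omega$ for all $a\in A$. We write $\sPF(A;\omega)$ and $\sMF(A;\omega)$ for the stable categories of projective-module factorizations and of matrix factorizations of $\omega$. Suppose that $\tau$ is an automorphism of $A$ with
$$\tau^2=\sigma \quad\mbox{and}\quad \tau(\omega)=\omega.$$
Let $A_1=A[x;\tau]$ and $A_2=A[x,y;\tau]$ be the skew polynomial rings given by $xa=\tau(a)x$, $ya=\tau(a)y$ and $xy=yx$. We extend $\tau$ and $\sigma$ to these rings so that they fix the variables, and we identify $A_1$ with $A_2/(y-x)$. A functor is an \emph{equivalence up to retracts} if it is fully faithful and every object of its target is a retract of an object in its image.

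The following is the main theorem of \cite{CW}. The functor $\Kn$ is written out in (\ref{equ:Kn}) and (\ref{equ:matrices}) below.

\vskip 5pt

\noindent {\bf Theorem I}.\; \emph{If $2$ is invertible in $A$, then
$$\Kn\colon \sPF(A;\omega)\longrightarrow \sPF(A_2;y^2-x^2+\omega)$$
is a triangle equivalence, and $A_1\otimes_{A_2}-$ is a quasi-inverse. Its restriction
$$\sMF(A;\omega)\longrightarrow \sMF(A_2;y^2-x^2+\omega)$$
is a triangle equivalence up to retracts.}

\vskip 5pt

The substitution $u=y-x$, $v=y+x$ turns Theorem~I into a special case of the next result, which has no hypothesis on $2$; see Theorem~\ref{thm:main}.

\vskip 5pt

\noindent {\bf Theorem II}.\; \emph{Let $R=A[u,v;\tau]$. Then $\Kn\colon \sPF(A;\omega)\rightarrow \sPF(R;uv+\omega)$ is a triangle equivalence with quasi-inverse $Q\mapsto Q/uQ$. On matrix factorizations it is a triangle equivalence up to retracts.}

\vskip 5pt

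The proof rests on one fact. If $d$, $s$, $t$ are commuting operators on a module $Y$ and $s$ is injective, then the Koszul factorization with differential $\left(\begin{smallmatrix} d&s\\ t&-d\end{smallmatrix}\right)$ maps onto $Y/sY$ with contractible kernel; there is a symmetric statement for $t$. This is a twisted form of the lemma of Khovanov and Rozansky on \emph{excluding a variable} \cite[Proposition~9]{KR1}, \cite[Theorem~2.2]{KR2}. One application recovers $P$ from $\Kn(P)$; this is the easy direction, found in \cite[Subsection~2.3]{Obl} and \cite[Proposition~6.3]{CW}. For the other direction, we attach to $Q$ a Koszul factorization in which both $s$ and $t$ are injective. Excluding $s$ gives $Q$. Excluding $t$ gives the same object as excluding $u$ from $\Kn(Q/uQ)$. The assertion on matrix factorizations then follows by setting $u=v=0$.

Chen and Wu leave open whether the restricted functor is always dense; see \cite[Remark~6.2(2)]{CW}. Proposition~\ref{prop:nondense} shows that it is not dense for a nodal curve.

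Section~\ref{sec:fact} contains the definitions and a lifting lemma, and Section~\ref{sec:Koszul} contains the lemma on Koszul factorizations. Both theorems are proved in Section~\ref{sec:Kn}. The counterexample to denseness, which is not used in the proofs, occupies Section~\ref{sec:dense}.

All modules are left modules. ``Graded'' means $\mathbb{Z}_2$-graded, with every ring placed in even degree.

\section{Factorizations and homotopies}\label{sec:fact}

This section fixes the language. We keep $A$, $\omega$, $\sigma$ and $\tau$ as above.

\subsection{} For an automorphism $\rho$ of $A$ and a module $N$, let ${^\rho(N)}$ be the group $N$ with $a$ acting as $\rho(a)$. An additive map $f\colon M\rightarrow N$ is \emph{$\rho$-linear} if $f(am)=\rho(a)f(m)$, that is, if it is a homomorphism $M\rightarrow {^\rho(N)}$.

A \emph{module factorization} of $\omega$ \cite{Chen} is a pair of homomorphisms $d^0\colon M^0\rightarrow M^1$ and $d^1\colon M^1\rightarrow {^\sigma(M^0)}$ such that the additive maps $d^1d^0$ and $d^0d^1$ are multiplication by $\omega$. If we put $M_{\bar 0}=M^0$ and $M_{\bar 1}={^{\tau^{-1}}(M^1)}$, then both $d^i$ become $\tau$-linear. Hence a factorization is the same as a graded module $M=M_{\bar 0}\oplus M_{\bar 1}$ with an odd $\tau$-linear operator $d$ such that
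$$d^2=\omega.$$
A morphism is an even homomorphism commuting with $d$. We use this description from now on; compare \cite[Proposition~2.1]{Kno} and \cite[Section~4]{CW}. We write $\Pi M$ for $M$ with the opposite grading and the differential $-d$.

For factorizations $X$ and $M$, let $\mathcal{H}^n(X,M)$ be the group of $\tau^n$-linear maps $X\rightarrow M$ of parity $n$, where $n\in\mathbb{Z}$. Put $\partial f=df-(-1)^nfd$. Since $\tau$ fixes $\omega$, we have $\partial^2f=\omega f-f\omega=0$. The $0$-cocycles of this complex are the morphisms. The $0$-coboundaries $dh+hd$ are called \emph{null-homotopic}, and we set
$$[X,M]=H^0\mathcal{H}(X,M).$$
We call $M$ \emph{contractible} if ${\rm Id}_M=dh+hd$ for some $h\in\mathcal{H}^{-1}(M,M)$. In this case $\mathcal{H}(X,M)$ is acyclic, since each cocycle $f$ equals $\partial(hf)$.

\subsection{} The factorizations whose underlying module is projective form the category $\PF(A;\omega)$. Those whose underlying module is finitely generated projective form $\MF(A;\omega)$. With all short exact sequences, both are Frobenius exact categories; see \cite[Section~3]{Chen} and \cite[Section~4]{CW}. Their projective-injective objects are the direct summands of the \emph{trivial} factorizations
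$$T(N)=N\oplus\theta N,\qquad d(n+\theta n')=\omega n'+\theta n.$$
Here $N$ is a graded projective module, finitely generated in the case of $\MF$, and $\theta$ is an odd symbol with $a\theta=\theta\tau^{-1}(a)$. The stable categories are the quotients by the projective-injective objects.

As usual, these quotients are the homotopy categories. Indeed, $T(N)$ is contracted by $n+\theta n'\mapsto n'$. Conversely, a null-homotopic morphism $dh+hd\colon X\rightarrow M$ is the composite of the morphisms
$$X\rightarrow T(M),\ \ m\mapsto hd(m)+\theta h(m),\qquad T(M)\rightarrow M,\ \ m+\theta m'\mapsto m+d(m').$$
So the Hom-groups of both stable categories are $[X,M]$, and $\sMF(A;\omega)$ is a full subcategory of $\sPF(A;\omega)$. An exact functor between such Frobenius categories that preserves null-homotopic morphisms preserves projective-injective objects. It therefore induces a triangle functor \cite[I.2.8]{Hap}.

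We call a morphism of factorizations a \emph{reduction} if it is surjective and its kernel is contractible. In the following standard lemma, $M$ and $N$ need not be projective.

\begin{lem}\label{lem:lift}
A reduction $p\colon M\rightarrow N$ induces a bijection $[X,M]\rightarrow [X,N]$ for every $X\in\PF(A;\omega)$.
\end{lem}

\begin{proof}
Since $X$ is a projective module, the sequence of complexes
$$0\longrightarrow \mathcal{H}(X,\ker p)\longrightarrow \mathcal{H}(X,M)\longrightarrow \mathcal{H}(X,N)\longrightarrow 0$$
is exact. Its first term is acyclic.
\end{proof}

\section{Koszul factorizations}\label{sec:Koszul}

We now prove the lemma on excluding a variable, in the form needed below.

Let $Y$ be a graded $A$-module with three pairwise commuting $\tau$-linear operators $d$, $s$ and $t$. Assume that $d$ is odd, that $s$ and $t$ are even, and that
$$d^2+st=\omega.$$
The \emph{Koszul factorization} $K(Y;s,t)$ is the graded module $Y\oplus\Pi Y$ with the differential
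$$D(m,n)=(dm+sn,\; tm-dn).$$
This operator is odd and $\tau$-linear, and $D^2=d^2+st=\omega$. The images $sY$ and $tY$ are graded submodules stable under $d$. Thus $d$ makes $Y/sY$ and $Y/tY$ into factorizations of $\omega$.

The commutative prototype of the following result is \cite[Theorem~2.2]{KR2}.

\begin{lem}\label{lem:Koszul}
\begin{enumerate}
\item If $s$ is injective, then the first projection induces a reduction $K(Y;s,t)\rightarrow Y/sY$.
\item If $t$ is injective, then the second projection induces a reduction $K(Y;s,t)\rightarrow \Pi(Y/tY)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps are surjective morphisms. In (1), the kernel consists of the pairs $(sm,n)$. As $s$ is injective, $h(sm,n)=(0,m)$ defines an odd $\tau^{-1}$-linear operator on it, and
$$(Dh+hD)(sm,n)=(sm,-dm)+(0,dm+n)=(sm,n).$$
In (2), the kernel consists of the pairs $(m,tn)$. With $h(m,tn)=(n,0)$ we get
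\[(Dh+hD)(m,tn)=(dn,tn)+(m-dn,0)=(m,tn).\qedhere\]
\end{proof}

\section{The periodicity theorem}\label{sec:Kn}

This section contains the proofs of Theorems~II and~I, in that order.

Let $R=A[u,v;\tau]$, and extend $\tau$ to $R$ by fixing $u$ and $v$. Then $(R,uv+\omega,\tau^2)$ is an nc-triple whose potential is fixed by $\tau$. So Sections~\ref{sec:fact} and~\ref{sec:Koszul} apply over $R$ as well as over $A$. On any $R$-module, multiplication by $u$ and multiplication by $v$ are $\tau$-linear, and they commute with all $\tau^n$-linear maps.

For an $A$-module $P$, we write
$$P[u,v]=R\otimes_AP \quad\mbox{and}\quad P[v]=(R/uR)\otimes_A P=\textstyle\bigoplus_{j\geq 0}v^j\otimes P.$$
A $\tau^n$-linear map $f$ of $A$-modules extends to the $\tau^n$-linear map $\tau^n\otimes f$ of these $R$-modules. The extension acts on coefficients, by $u^iv^j\otimes p\mapsto u^iv^j\otimes f(p)$, and we denote it again by $f$.

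For $P\in\PF(A;\omega)$ and $Q\in\PF(R;uv+\omega)$, define
\begin{align}\label{equ:Kn}
\Kn(P)=K(P[u,v];v,u) \quad\mbox{and}\quad \Res(Q)=Q/uQ.
\end{align}
The first lies in $\PF(R;uv+\omega)$. The second is regarded as a factorization of $\omega$ over $A$. It lies in $\PF(A;\omega)$, because $R/uR$ is a free $A$-module. Both functors are exact. They preserve null-homotopic morphisms: a homotopy $h$ induces $\left(\begin{smallmatrix}h&0\\0&-h\end{smallmatrix}\right)$ under $\Kn$, and it passes to the quotient under $\Res$. So they induce triangle functors between the stable categories.

\begin{thm}\label{thm:main}
The triangle functors $\Kn$ and $\Res$ between $\sPF(A;\omega)$ and $\sPF(R;uv+\omega)$ are quasi-inverse to each other. Moreover, $\Kn$ restricts to a triangle equivalence up to retracts $\sMF(A;\omega)\rightarrow\sMF(R;uv+\omega)$.
\end{thm}

\begin{proof}
There are three steps.

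\vskip 3pt

\emph{Step 1: $\Res\circ\Kn\simeq{\rm Id}$.}\; Over $A$, we have $\Res\Kn(P)=K(P[v];v,0)$. The operator $v$ on $P[v]$ is injective with cokernel $P$. By Lemma~\ref{lem:Koszul}(1), there is a natural reduction $\Res\Kn(P)\rightarrow P$. By Lemma~\ref{lem:lift} and Yoneda's lemma, it is an isomorphism in $\sPF(A;\omega)$.

\vskip 3pt

\emph{Step 2: $\Kn\circ\Res\simeq{\rm Id}$.}\; Let $Q\in\PF(R;uv+\omega)$ and $P=\Res(Q)$. Consider the graded $R$-module
$$Y=R\otimes_{A[u;\tau]}Q=\textstyle\bigoplus_{j\geq 0}v^j\otimes Q.$$
It is projective, because $R$, and hence $Q$, is projective over $A[u;\tau]$. The differential of $Q$ and the action of $v$ on $Q$ extend to commuting $\tau$-linear operators on $Y$:
$$d(v^j\otimes q)=v^j\otimes dq,\qquad w(v^j\otimes q)=v^j\otimes vq.$$
The equation $d^2=uv+\omega$ on $Q$ becomes $d^2=uw+\omega$ on $Y$. Equivalently,
$$d^2+(v-w)u=uv+\omega.$$
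So we may form the factorization $K(Y;v-w,u)$ of $uv+\omega$. We observe the following.

\begin{enumerate}
\item[(a)] The operator $v-w$ is injective on $Y$, as one sees from the leading coefficient. Modulo its image, $v^j\otimes q$ is congruent to $1\otimes v^jq$. Hence the multiplication map $Y\rightarrow Q$ induces an isomorphism $Y/(v-w)Y\simeq Q$.
\item[(b)] The operator $u$ is injective on the projective $R$-module $Y$, and its cokernel is $\bigoplus_j v^j\otimes (Q/uQ)=P[v]$.
\item[(c)] The operator $u$ is injective on $P[u,v]$, and its cokernel is also $P[v]$.
\end{enumerate}
These identifications are $R$-linear and commute with $d$. Applying Lemma~\ref{lem:Koszul} to (c), (b) and (a), we obtain three reductions, natural in $Q$:
\begin{align}\label{equ:zigzag}
\Kn(P)\longrightarrow \Pi(P[v])\longleftarrow K(Y;v-w,u)\longrightarrow Q.
\end{align}
By Lemma~\ref{lem:lift}, they give a bijection $[X,\Kn\Res(Q)]\simeq[X,Q]$ which is natural in $X,Q\in\PF(R;uv+\omega)$. Yoneda's lemma in $\sPF(R;uv+\omega)$ yields a natural isomorphism $\Kn\Res(Q)\simeq Q$.

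\vskip 3pt

\emph{Step 3: matrix factorizations.}\; The functor $\Kn$ preserves finite generation, so it restricts to a fully faithful triangle functor between the categories $\sMF$. Let $Q\in\MF(R;uv+\omega)$. By Step~2, we have $Q\simeq\Kn(P)$ in the stable category for some $P\in\PF(A;\omega)$. The functor $A\otimes_R-$, which sets $u=v=0$, preserves homotopies. Therefore
$$A\otimes_RQ\simeq A\otimes_R\Kn(P)=K(P;0,0)=P\oplus\Pi P$$
in $\sPF(A;\omega)$. Applying $\Kn$, we see that $Q$ is a retract of $\Kn(A\otimes_RQ)$. Since $A\otimes_RQ$ belongs to $\MF(A;\omega)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~I]
Put $u=y-x$ and $v=y+x$. Since $2$ is invertible, we have $A_2=A[u,v;\tau]$. Moreover, $y^2-x^2=uv$ and $A_1\otimes_{A_2}Q=Q/uQ$. So Theorem~\ref{thm:main} gives all the assertions.

It remains to see that (\ref{equ:Kn}) is the functor of \cite{CW}. Return to the notation $(P^0,P^1;d^0,d^1)$, and identify $R\otimes_A{^\tau(M)}$ with ${^\tau(R\otimes_AM)}$ by $r\otimes m\mapsto\tau(r)\otimes m$. Then the two components of $\Kn(P)$ are $R\otimes_A(P^0\oplus{^{\tau^{-1}}(P^1)})$ and $R\otimes_A({^\tau(P^0)}\oplus P^1)$. With the twists suppressed, its differentials are
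\begin{align}\label{equ:matrices}
D^0=\begin{pmatrix}u&-d^1\\ d^0&v\end{pmatrix} \quad\mbox{and}\quad D^1=\begin{pmatrix}v&d^1\\ -d^0&u\end{pmatrix}.
\end{align}
Conjugation by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ is a natural isomorphism onto the factorization \cite[(6.1)]{CW}.
\end{proof}

\begin{rem}
(1) For the potential $xy$ over $\mathbb{C}$, Oblomkov \cite[Subsection~2.3]{Obl} takes restriction to $x=0$ as the inverse functor. He carries out Step~1 and leaves the other composite as an exercise.

(2) Observation (a) is the usual two-term resolution of a module over a skew polynomial ring, which also appears in \cite[Lemma~4.1]{CW}. In Step~2 it is played against (b). Passing through the non-projective term $\Pi(P[v])$ in (\ref{equ:zigzag}) spares us any choice of bases and any derivative of the differential.

(3) For commutative rings, Dyckerhoff and Murfet \cite{DM} exhibit a pushforward as a retract of a finite quotient such as $A\otimes_RQ$, using null-homotopies and the perturbation lemma. In Step~3, the retraction is a formal consequence of Step~2.
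\end{rem}

\section{Failure of denseness}\label{sec:dense}

We finish by showing that the words ``up to retracts'' cannot be deleted from either theorem.

We use Milnor's patching theorem \cite[Theorems~2.1 and~2.3]{Mil}. Let $\Lambda=\Lambda_1\times_{\Lambda'}\Lambda_2$ be a pullback of rings with $\Lambda_1\rightarrow\Lambda'$ surjective. Let $M_i$ be finitely generated projective $\Lambda_i$-modules, together with an isomorphism $\Lambda'\otimes_{\Lambda_1}M_1\simeq\Lambda'\otimes_{\Lambda_2}M_2$. The theorem states that their pullback $M$ is a finitely generated projective $\Lambda$-module, and that the natural maps $\Lambda_i\otimes_\Lambda M\rightarrow M_i$ are isomorphisms.

\begin{prop}\label{prop:nondense}
Let $\mathbb{K}$ be a field, $B=\mathbb{K}[z]$ and $A=\{f\in B\mid f(0)=f(1)\}$. Take $\omega=0$ and $\tau={\rm Id}_A$. Then $\Kn\colon\sMF(A;0)\rightarrow\sMF(A[u,v];uv)$ is not dense.
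\end{prop}

\begin{proof}
Factorizations of $0$ are $2$-periodic complexes. Consider the complex
$$C=(B,B;z,0)\oplus(B,B;0,z-1)$$
over $B$, which has $H^1(C)=B/(z)$. Each of its fibres $C(0)$ and $C(1)$ is the direct sum of $(\mathbb{K},\mathbb{K};0,0)$ and a complex $E$ of rank one with one invertible differential. By (\ref{equ:matrices}), the matrix $D^0$ of $\Kn(E)$ has determinant $uv$ and an invertible entry. So it is equivalent to ${\rm diag}(1,uv)$. It determines $D^1$, since $uv$ is a non-zero-divisor. Hence there is an isomorphism $\phi\colon\Kn(C(0))\rightarrow\Kn(C(1))$ in $\MF(\mathbb{K}[u,v];uv)$ itself, not only in the stable category.

The ring $A[u,v]$ is the pullback of $B[u,v]$ and $\mathbb{K}[u,v]$ over $\mathbb{K}[u,v]\times\mathbb{K}[u,v]$. By Milnor's theorem,
$$Q=\{q\in\Kn(C)\mid \phi(q(0))=q(1)\}$$
belongs to $\MF(A[u,v];uv)$ and satisfies $B\otimes_AQ\simeq\Kn(C)$.

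Suppose that $Q$ is stably isomorphic to $\Kn(P)$ with $P\in\MF(A;0)$, and put $P'=B\otimes_AP$. Then $\Kn(P')$ and $\Kn(C)$ are stably isomorphic. By Theorem~\ref{thm:main} over $B$, the complexes $P'$ and $C$ are homotopy equivalent, so $H^1(P')\simeq B/(z)$. Since $B$ is a principal ideal domain, the image of $d^1_{P'}$ is free of some finite rank $r$. It follows that
$$B\otimes_A{\rm Cok}(d^0_P)={\rm Cok}(d^0_{P'})\simeq B/(z)\oplus B^r.$$
The right side has fibres of dimensions $r+1$ and $r$ at $z=0$ and $z=1$. The two fibres of the left side are isomorphic, because the two evaluation maps agree on $A$. This is a contradiction.
\end{proof}

\end{document}
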